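# A short proof of global existence for two-dimensional inhomogeneous nematic flow with director in a hemisphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Li proved that the inhomogeneous incompressible nematic liquid crystal system on $\mathbb R^2$ has global strong and weak solutions for large data when the initial director satisfies $d_{0,3}\ge\varepsilon>0$. We give a short proof of both theorems, under the original hypotheses, using only textbook tools. The main step is the inequality
$$\|\nabla^2d\|_2\le 3\varepsilon^{-1}\big\|\Delta d+|\nabla d|^2d\big\|_2 ,$$
which follows by expanding a square and integrating by parts. It replaces a rigidity theorem proved by concentration compactness. We also dispense with the local theory in bounded domains and with Lions's compactness theorem.

## 1. Introduction

### 1.1. The theorems

For $d:\mathbb R^2\to\mathbb R^3$ put
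$$S_{ij}=\partial_id\cdot\partial_jd,\qquad \tau=\Delta d+|\nabla d|^2d .$$
We study the Cauchy problem on $\mathbb R^2$, with data $(\rho_0,u_0,d_0)$, for
$$
\begin{aligned}
&\rho_t+\operatorname{div}(\rho u)=0,\qquad \operatorname{div}u=0,\\
&\rho(u_t+u\cdot\nabla u)-\Delta u+\nabla p=-\operatorname{div}S,\\
&d_t+u\cdot\nabla d=\tau,\qquad |d|=1 .
\end{aligned}\tag{1}
$$
Write $\|\cdot\|_r$ for the norm of $L^r(\mathbb R^2)$, and $L^aY$ for $L^a(0,T;Y)$.

A *global strong solution* satisfies (1) and the initial conditions almost everywhere and, for all $T<\infty$ and $2\le r<\infty$,
$$
\begin{gathered}
\rho\in L^\infty L^\infty,\qquad \nabla\rho,\ \rho_t\in L^\infty L^2,\qquad \nabla p\in L^\infty L^2\cap L^2L^r,\\
u\in L^\infty H^2\cap L^2W^{2,r},\qquad u_t\in L^\infty L^2\cap L^2H^1,\\
\nabla d\in L^\infty H^2,\qquad d_t\in L^\infty H^1\cap L^2H^2 .
\end{gathered}
$$

A *global weak solution* satisfies $\operatorname{div}u=0$, $|d|=1$ and, for all $T<\infty$,
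$$\rho\in L^\infty L^\infty,\qquad \sqrt\rho\,u,\ \nabla d\in L^\infty L^2,\qquad u\in L^2H^1 .$$
It also satisfies
$$
\begin{aligned}
&\iint(\rho\varphi_t+\rho u\cdot\nabla\varphi)=-\int\rho_0\varphi(0),\\
&\iint\big[(\nabla u-\rho u\otimes u-S):\nabla\psi-\rho u\cdot\psi_t\big]=\int\rho_0u_0\cdot\psi(0),\\
&\iint\big[\nabla d:\nabla\phi-d\cdot\phi_t+(u\cdot\nabla d-|\nabla d|^2d)\cdot\phi\big]=\int d_0\cdot\phi(0)
\end{aligned}\tag{2}
$$
for all $\varphi,\psi,\phi\in C_c^\infty(\mathbb R^2\times[0,\infty))$ with $\operatorname{div}\psi=0$.

Throughout we assume
$$\operatorname{div}u_0=0,\qquad |d_0|=1,\qquad d_{0,3}\ge\varepsilon>0 .$$
The following are Theorems 1.1 and 1.2 of Li [1].

**Theorem A.** *Suppose $0<\underline\rho\le\rho_0\le\overline\rho<\infty$, $\nabla\rho_0\in L^2$ and $u_0,\nabla d_0\in H^2$. Then (1) has a unique global strong solution $(\rho,u,d,\nabla p)$.*

**Theorem B.** *Suppose $0\le\rho_0\le\overline\rho<\infty$, $u_0,\nabla d_0\in L^2$, and $\rho_0-\tilde\rho\in L^q$ for some constant $\tilde\rho>0$ and some $q\in(1,\infty)$. Then (1) has a global weak solution.*

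### 1.2. Previous work

The energy law controls $\tau$ in $L^2L^2$. The central difficulty is to deduce control of $\nabla^2d$.

For harmonic map flow and for constant density, global regularity in a hemisphere goes back to Ding–Lin [2] and Lin–Lin–Wang [3]. Lei, Li and Zhang [4] gave a new proof through a rigidity theorem: if $|d|=1$, $d_3\ge\varepsilon$, $\nabla d\in H^1$ and $\|\nabla d\|_2\le C_0$, then
$$\|\nabla d\|_4^4\le(1-\delta_0)\|\Delta d\|_2^2\quad\text{for some }\delta_0(\varepsilon,C_0)>0.\tag{3}$$
They argue by contradiction, using frequency localization, concentration compactness and the Liouville theorem for superharmonic functions. They also remark that the method of [2] yields a stronger rigidity theorem.

Li [1] combines (3) with the Wen–Ding local theory in bounded domains [5], uniform estimates on expanding balls, and Lions's compactness theorem [6]. Strong solutions with vacuum, under different assumptions on the data, were obtained by Liu–Zhang [7], who also use (3), and by Liu–Liu–Tan–Zhong [8].

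Elementary proofs of coercivity are known in two special cases. A circle-valued map can be lifted to an angle; see Lei–Wang [9] and Liu–Ma–Xu [10]. For maps into a sufficiently small cap, an interpolation inequality suffices; see [10]. Neither argument covers $\mathbb S^2$-valued maps with arbitrary $\varepsilon>0$.

### 1.3. What is new

Theorems A and B are Li's. The contribution here is a simpler proof.

1. **Coercivity follows from an identity.** Lemma 1 proves (3) in a few lines, with $\delta_0=\varepsilon^2/9$. This constant is explicit and independent of the energy. Among energy-independent constants it has the optimal order. To my knowledge this proof and this form of the estimate are new.
2. **The solution is constructed directly on $\mathbb R^2$.** No local existence theorem is imported, and no boundary terms occur. One set of estimates both continues the approximate solutions and gives their convergence.
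3. **The vacuum limit needs only weak convergence of the density.** A cutoff argument replaces Lions's theorem and the renormalization theory behind it.

Several ideas are borrowed. Dividing by the height $d_3$ is the device behind pointwise gradient estimates for harmonic maps into regular balls, as in Choi [11]. Its integral form is Jacobi's ground-state substitution. Truncating only the velocity is the classical semi-Galerkin method [12]. Measuring density differences in $L^{3/2}$ follows Choe–Kim [13]. The treatment of vacuum by time compactness of the momentum goes back to Simon [14] and Lions [6].

### 1.4. Tools

We use the Sobolev and Gagliardo–Nirenberg inequalities, in particular $\|f\|_4^2\le C\|f\|_2\|\nabla f\|_2$ and the fact that $H^2(\mathbb R^2)$ is an algebra. We also use the $L^2$ theory of the linear heat equation and the following three standard facts.

**(F1) Singular integrals.** The Leray projection $P$, its complement $Q=I-P$, and $\nabla^2\Delta^{-1}$ are bounded on $L^r$ for $1<r<\infty$. If $2<q<\infty$, $\frac1s=\frac12+\frac1q$ and $f\in L^s\cap L^2$, then $Qf=\nabla\pi$ with $\|\pi\|_q\le C\|f\|_s$.

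**(F2) Characteristics.** A divergence-free $u\in L^1W^{1,\infty}$ has a bi-Lipschitz, measure-preserving flow $\Phi_t$. The unique bounded distributional solution of $\rho_t+\operatorname{div}(\rho u)=0$ with bounded datum $\rho_0$ is $\rho_0\circ\Phi_t^{-1}$. Consequently
$$\|\nabla\rho(t)\|_r\le\|\nabla\rho_0\|_r\exp\int_0^t\|\nabla u\|_\infty\qquad(1\le r\le\infty).$$

**(F3) Aubin–Lions lemma** [15, Corollary 4]. Let $Y_0\subset Y\subset Y_1$ be continuously embedded Banach spaces, with the first embedding compact. A sequence bounded in $L^2Y_0$, whose time derivatives are bounded in $L^1Y_1$, is precompact in $L^2Y$.

Below, $\eta_n$ is a standard nonnegative mollifier at scale $1/n$, and $B_R$ is the disc of radius $R$ about the origin.

## 2. The coercivity inequality

Differentiating $|d|^2=1$ twice gives $d\cdot\partial_jd=0$ and $d\cdot\partial_i\partial_jd=-S_{ij}$. In particular,
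$$\tau\cdot d=0,\qquad|\Delta d|^2=|\tau|^2+|\nabla d|^4.\tag{4}$$

**Lemma 1.** *Let $d:\mathbb R^2\to\mathbb S^2$ satisfy $\nabla d\in H^1$ and $d_3\ge\varepsilon>0$. Then*
$$\|\nabla^2d\|_2\le\frac3\varepsilon\|\tau\|_2 .$$

*Proof.* Put
$$e=|\nabla d|^2,\qquad b=\frac{\nabla d_3}{d_3},\qquad A_{ij}=\partial_i\partial_jd-b_i\,\partial_jd .$$
Since $\operatorname{div}b+|b|^2=\Delta d_3/d_3=\tau_3/d_3-e$, we have
$$|A|^2=|\nabla^2d|^2-b\cdot\nabla e+|b|^2e=|\nabla^2d|^2-e^2+\frac{\tau_3}{d_3}\,e-\operatorname{div}(eb).$$
The field $eb$ lies in $W^{1,1}$, because $\nabla d\in L^2\cap L^4$ and $\nabla^2d\in L^2$. So its divergence integrates to zero. By Plancherel and (4),
$$\|\nabla^2d\|_2^2=\|\Delta d\|_2^2=\|\tau\|_2^2+\|e\|_2^2 .$$
Hence
$$\int|A|^2=\int|\tau|^2+\int\frac{\tau_3}{d_3}\,e.\tag{5}$$

On the other hand $d\cdot A_{ij}=-S_{ij}$, so $|A|^2\ge|S|^2\ge\frac12(\operatorname{tr}S)^2=\frac12e^2$. Therefore
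$$\tfrac12\|e\|_2^2\le\|\tau\|_2^2+\varepsilon^{-1}\|\tau\|_2\|e\|_2\le(1+\varepsilon^{-2})\|\tau\|_2^2+\tfrac14\|e\|_2^2 .$$
As $\varepsilon\le1$, this gives $\|e\|_2^2\le8\varepsilon^{-2}\|\tau\|_2^2$. Thus $\|\nabla^2d\|_2^2\le9\varepsilon^{-2}\|\tau\|_2^2$. ∎

**Remarks** (not used below).

(a) By (4), the lemma is exactly (3) with $\delta_0=\varepsilon^2/9$.

(b) For $\varepsilon<1$, the constant $3/\varepsilon$ cannot be replaced by anything smaller than $1/\varepsilon$. Take
$$d=(\sin\theta\cos x_1,\ \sin\theta\sin x_1,\ \cos\theta),\qquad 0\le\theta\le\arccos\varepsilon,$$
where $\theta=\arccos\varepsilon$ on $B_R$, $\theta=0$ outside $B_{R+1}$, and $\theta$ is bounded in $C^2$ uniformly in $R$. On $B_R$ we have $|\Delta d|^2=1-\varepsilon^2$ and $|\tau|^2=\varepsilon^2(1-\varepsilon^2)$. The annulus contributes $O(R)$ to both integrals, so $\|\Delta d\|_2/\|\tau\|_2\to1/\varepsilon$ as $R\to\infty$.

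## 3. Proof of Theorem A

### 3.1. Approximate solutions

Let $V_n\subset L^2$ be the closed subspace of divergence-free fields with Fourier support in $\{|\xi|\le n\}$. Let $J=J_n$ be the orthogonal projection onto $V_n$. All $H^k$ norms are equivalent on $V_n$, and $J_n\to P$ strongly in $L^2$.

Write $N=-u\cdot\nabla d+|\nabla d|^2d$. We solve
$$
\begin{aligned}
&\rho_t+u\cdot\nabla\rho=0,\qquad u(t)\in V_n,\\
&J\big[\rho(u_t+u\cdot\nabla u)+\operatorname{div}S\big]=\Delta u,\\
&d_t-\Delta d=N,
\end{aligned}\tag{6}
$$
with data $(\eta_n*\rho_0,\ Ju_0,\ d_0)$. In this subsection $n$ is fixed.

**Local solvability.** Let $X$ be the Banach space of maps $d:\mathbb R^2\to\mathbb R^3$ with finite norm $\|d\|_X=\|d\|_\infty+\|\nabla d\|_{H^2}$. The heat semigroup is a strongly continuous contraction semigroup on $X$, and
$$\|e^{t\Delta}f\|_X\le C(1+t^{-1/2})\|f\|_{H^2}.$$
The Leibniz rule gives $\|fd\|_{H^2}\le C\|f\|_{H^2}(\|d\|_\infty+\|\nabla d\|_{H^1})$. Hence
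$$\|N\|_{H^2}\le C\|u\|_{H^2}\|\nabla d\|_{H^2}+C\big(\|d\|_\infty+\|\nabla d\|_{H^1}\big)\|\nabla d\|_{H^2}^2.\tag{7}$$
The same product estimates show that $N:V_n\times X\to H^2$ is Lipschitz on bounded sets.

For $u\in C([0,T];V_n)$ let $\rho[u]$ be the density given by (F2). It takes values in $[\underline\rho,\overline\rho]$, and its spatial derivatives of every order are bounded. Integrating along characteristics gives
$$\|(\rho[u]-\rho[v])(t)\|_\infty\le\int_0^t\|u-v\|_\infty\|\nabla\rho[v]\|_\infty\,ds .$$
The operator $M_\rho v=J(\rho v)$ on $V_n$ is symmetric, and $M_\rho\ge\underline\rho$. So it is invertible, and
$$\|M_\rho^{-1}-M_\sigma^{-1}\|\le\underline\rho^{-2}\|\rho-\sigma\|_\infty$$
for any two such densities.

System (6) is therefore the fixed-point problem
$$
\begin{aligned}
u(t)&=Ju_0+\int_0^tM_{\rho[u]}^{-1}J\big(\Delta u-\rho[u]\,u\cdot\nabla u-\operatorname{div}S\big)\,ds,\\
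d(t)&=e^{t\Delta}d_0+\int_0^te^{(t-s)\Delta}N\,ds .
\end{aligned}
$$
On any fixed ball of $C([0,T];V_n\times X)$, both integral terms have size and Lipschitz constant $O(\sqrt T)$ as $T\to0$. The contraction principle gives a solution for a time bounded below in terms of the initial value of $\|\nabla\rho\|_\infty+\|u\|_2+\|d\|_X$. By (F2) and $\|\nabla u\|_\infty\le C_n\|u\|_2$, it follows that
$$\text{the solution continues as long as }\|u\|_2+\|d\|_X\text{ stays bounded.}\tag{8}$$

**Regularity.** Since $N$ is continuous in time with values in $H^2$, the heat equation gives
$$d-d_0\in C^1([0,T];H^1),\qquad\nabla d\in L^2H^3,\qquad d_t\in L^2H^2 .$$
Thus $S$ is $C^1$ in time with values in $L^2$. Also $\rho$ is $C^1$ in time with values in $L^\infty$. As $J\operatorname{div}$ is bounded on $L^2$, the formula for $u$ shows that $u\in C^2([0,T];V_n)$. This justifies all computations below.

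**The constraints.** With $L=\partial_t+u\cdot\nabla-\Delta$,
$$L(|d|^2-1)=2|\nabla d|^2(|d|^2-1),\qquad L(\varepsilon-d_3)\le|\nabla d|^2(\varepsilon-d_3).$$
Test the first relation with $z=|d|^2-1$ and the second with $z=(\varepsilon-d_3)_+$. Both functions lie in $H^1$, since $|z|\le C|d-d_0|$ and $|\nabla z|\le C|\nabla d|$. Both vanish initially. In each case
$$\frac d{dt}\|z\|_2^2\le4\|\nabla d\|_\infty^2\|z\|_2^2,$$
so $z=0$. Thus $|d|=1$ and $d_3\ge\varepsilon$.

### 3.2. Uniform bounds

Fix $T<\infty$ and work on the part of $[0,T]$ where the solution exists. Constants now depend only on $T,\underline\rho,\overline\rho,\varepsilon,\|u_0\|_{H^2}$ and $\|\nabla d_0\|_{H^2}$. Put
$$U=(u,\nabla d).$$

**Step 1: energy.** Pair the momentum equation with $u$ and the director equation with $-\Delta d$. The coupling terms cancel, because $(\operatorname{div}S)_i=\partial_id\cdot\Delta d+\frac12\partial_i|\nabla d|^2$. Also $\tau\cdot\Delta d=|\tau|^2$ by (4). So $E=\int(\rho|u|^2+|\nabla d|^2)$ satisfies
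$$E'+2\|\nabla u\|_2^2+2\|\tau\|_2^2=0 .$$
Lemma 1 yields
$$E(t)+2\int_0^t\Big(\|\nabla u\|_2^2+\frac{\varepsilon^2}9\|\nabla^2d\|_2^2\Big)ds\le E(0).\tag{9}$$
Hence $U$ is bounded in $L^\infty L^2\cap L^2H^1$.

**Step 2: one derivative of $U$.** With $F=-\rho u\cdot\nabla u-\operatorname{div}S$, the equations read
$$J(\rho u_t)-\Delta u=JF,\qquad\nabla d_t-\Delta\nabla d=\nabla N.\tag{10}$$
By (4), $|\nabla d|^3\le|\nabla d||\Delta d|$. Therefore $|F|+|\nabla N|\le C|U||\nabla U|$, as for the Navier–Stokes nonlinearity. Set $g=\big\||U||\nabla U|\big\|_2$. By Step 1,
$$g^2\le\|U\|_4^2\|\nabla U\|_4^2\le C\|\nabla U\|_2^2\|\nabla^2U\|_2.\tag{11}$$

Pairing (10) with $U_t$ gives
$$\frac d{dt}\|\nabla U\|_2^2+c\|U_t\|_2^2\le Cg^2 .$$
Equation (10) also gives $\|\nabla^2U\|_2=\|\Delta U\|_2\le C(\|U_t\|_2+g)$. Combining these with (11) and Young's inequality,
$$\frac d{dt}\|\nabla U\|_2^2+c\|\nabla^2U\|_2^2\le C\|\nabla U\|_2^4 .$$
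Since $\int\|\nabla U\|_2^2\,dt\le C$, Gronwall's lemma bounds $U$ in $L^\infty H^1\cap L^2H^2$.

**Step 3: the director.** Take the squared $H^2$ norm of both sides of $d_t-\Delta d=N$. By (7) and Step 2,
$$\frac d{dt}\|\nabla d\|_{H^2}^2+\|d_t\|_{H^2}^2+\|\Delta d\|_{H^2}^2=\|N\|_{H^2}^2\le C\|U\|_{H^2}^2\|\nabla d\|_{H^2}^2 .$$
Gronwall's lemma bounds $\nabla d$ in $L^\infty H^2$ and $d_t$ in $L^2H^2$. In particular $S_t$ is bounded in $L^2L^2$. By (8), the approximate solutions are global.

**Step 4: the velocity.** Differentiate the momentum equation in time and pair with $u_t\in V_n$. Using $\rho_t=-\operatorname{div}(\rho u)$, we get
$$
\begin{aligned}
\frac12\frac d{dt}\int\rho|u_t|^2+\|\nabla u_t\|_2^2
={}&\int S_t:\nabla u_t-\int\rho\,(u_t\cdot\nabla u)\cdot u_t\\
&-\int\rho u\cdot\nabla\big[(u_t+u\cdot\nabla u)\cdot u_t\big].
\end{aligned}
$$
By Hölder's inequality, the right side is at most a constant times
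$$
\begin{aligned}
&\|\nabla u_t\|_2\big(\|S_t\|_2+\|u\|_\infty\|u_t\|_2+\|u\|_8^2\|\nabla u\|_4\big)\\
&\quad+\|u_t\|_4\big(\|\nabla u\|_4\|u_t\|_2+\|u\|_8\|\nabla u\|_2\|\nabla u\|_8+\|u\|_8^2\|\nabla^2u\|_2\big).
\end{aligned}
$$
Since $\|u\|_{H^1}\le C$, this is at most $C\|u_t\|_{H^1}\big(\|S_t\|_2+\|u\|_{H^2}(1+\|u_t\|_2)\big)$. Hence
$$\frac d{dt}\int\rho|u_t|^2+\|\nabla u_t\|_2^2\le C\|S_t\|_2^2+C(1+\|u\|_{H^2}^2)(1+\|u_t\|_2^2).$$
At $t=0$, (10) gives $\underline\rho\|u_t\|_2\le\|\Delta u_0\|_2+\|F(0)\|_2\le C$. Gronwall's lemma now bounds $u_t$ in $L^\infty L^2\cap L^2H^1$.

Finally, (10), (11) and Step 3 give
$$\|\nabla^2u\|_2\le C(\|u_t\|_2+g)\le C+C\|\nabla^2u\|_2^{1/2}.$$
So $u$ is bounded in $L^\infty H^2$, and then $d_t=\Delta d+N$ is bounded in $L^\infty H^1$. In summary,
$$\|U\|_{L^\infty H^2}+\|u_t\|_{L^\infty L^2\cap L^2H^1}+\|d_t\|_{L^\infty H^1\cap L^2H^2}\le C.\tag{12}$$

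### 3.3. The limit $n\to\infty$

By (12) and Sobolev interpolation, $u^n,d^n,\nabla d^n$ are bounded and equicontinuous on each $\mathbb R^2\times[0,T]$. Along a subsequence they converge locally uniformly to $u,d,\nabla d$, and $\rho^n\rightharpoonup\rho$ weakly-$*$ in $L^\infty$.

The limit satisfies (12), $\operatorname{div}u=0$, $|d|=1$, $d_3\ge\varepsilon$ and $(u,d)(0)=(u_0,d_0)$. It also satisfies the director equation and, in distributions, the continuity equation with datum $\rho_0$.

The bracket in (6) equals
$$G^n=\partial_t(\rho^nu^n)+\operatorname{div}(\rho^nu^n\otimes u^n+S^n).$$
It converges in distributions to the corresponding expression $G$. It is bounded in $L^\infty L^2$ by (12), so it also converges weakly in $L^2L^2$. As $J_n$ is symmetric and $J_n\to P$ strongly, we obtain $PG=\Delta u$.

Test the continuity equation with $u_i\varphi$, where $\varphi\in C_c^\infty(\mathbb R^2\times(0,\infty))$. This is allowed because $u$ is $H^1$ in space and time. It shows that
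$$G=\rho(u_t+u\cdot\nabla u)+\operatorname{div}S .$$
Thus the momentum equation holds with $\nabla p=-QG$.

By (12), $G\in L^\infty L^2\cap L^2L^r$ for $2\le r<\infty$. By (F1), the same holds for $\nabla p$ and $\nabla^2u$. In particular $u\in L^2W^{1,\infty}$. Now (F2) gives $\nabla\rho\in L^\infty L^2$, and so $\rho_t=-u\cdot\nabla\rho\in L^\infty L^2$.

We have obtained a global strong solution. The computation of Step 1 applies to it, so it satisfies (9).

### 3.4. Uniqueness

Let $(\hat\rho,\hat u,\hat d,\nabla\hat p)$ be another strong solution with the same data. Put
$$\sigma=\rho-\hat\rho,\qquad v=u-\hat u,\qquad h=d-\hat d,\qquad a=\hat u_t+\hat u\cdot\nabla\hat u\in L^2L^6 .$$
Then
$$
\begin{aligned}
&\sigma_t+u\cdot\nabla\sigma=-v\cdot\nabla\hat\rho,\\
&\rho(v_t+u\cdot\nabla v)-\Delta v+\nabla(p-\hat p)=-\sigma a-\rho v\cdot\nabla\hat u-\operatorname{div}(S-\hat S),\\
&h_t-\Delta h=N-\hat N .
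\end{aligned}
$$
The velocities and director gradients are bounded on $\mathbb R^2\times[0,T]$. Hence
$$|S-\hat S|\le C|\nabla h|,\qquad|N-\hat N|\le C(|v|+|h|+|\nabla h|).$$
Note that $h(t)=\int_0^th_t\,ds\in H^1$, and define
$$Y(t)=\int\rho|v|^2+\|h\|_{H^1}^2+\int_0^t\|v\|_{H^1}^2\,ds .$$
Integrating the first equation along the flow of $u$ gives
$$\|\sigma(t)\|_{3/2}\le\int_0^t\|v\|_6\|\nabla\hat\rho\|_2\,ds\le CY(t)^{1/2}.$$
Pair the other two equations with $v$ and $h-\Delta h$ respectively. Using $\int|\sigma||a||v|\le\|\sigma\|_{3/2}\|a\|_6\|v\|_6$, we find
$$
\begin{aligned}
\frac d{dt}\int\rho|v|^2+2\|\nabla v\|_2^2&\le C\|\nabla\hat u\|_\infty Y+C(1+\|a\|_6)Y^{1/2}\|v\|_{H^1},\\
\frac d{dt}\|h\|_{H^1}^2&\le CY .
\end{aligned}
$$
By Young's inequality,
$$Y'\le C\big(1+\|\nabla\hat u\|_\infty+\|a\|_6^2\big)Y .$$
The coefficient is integrable and $Y(0)=0$, so $Y=0$. Thus $v$, $h$ and $\sigma$ vanish, and then $\nabla p=\nabla\hat p$. This proves Theorem A. ∎

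## 4. Proof of Theorem B

Since $\rho_0-\tilde\rho$ is bounded, we may increase $q$ and assume $q>2$.

### 4.1. Approximation and bounds

Set
$$\rho_0^k=\tilde\rho+\big(1-\tfrac1k\big)\,\eta_k*\big(\mathbf 1_{B_k}(\rho_0-\tilde\rho)\big),\qquad u_0^k=\eta_k*u_0,\qquad d_0^k=\frac{\eta_k*d_0}{|\eta_k*d_0|}.$$
Then $\tilde\rho/k\le\rho_0^k\le\max(\overline\rho,\tilde\rho)$. Since $\varepsilon\le(\eta_k*d_0)_3\le|\eta_k*d_0|\le1$, we also have
$$d^k_{0,3}\ge\varepsilon,\qquad\|\nabla d_0^k\|_2\le\varepsilon^{-1}\|\nabla d_0\|_2 .$$
These data satisfy the hypotheses of Theorem A and converge to $(\rho_0,u_0,d_0)$ in $L^2_{\rm loc}$.

Let $(\rho^k,u^k,d^k)$ be the corresponding strong solutions. They satisfy (9) with $E(0)\le C$, where constants are now independent of $k$. By (F2),
$$0\le\rho^k\le C,\qquad\|\rho^k(t)-\tilde\rho\|_q\le\|\rho_0-\tilde\rho\|_q .$$
As in [1], the Gagliardo–Nirenberg inequality gives
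$$\tilde\rho\|u^k\|_2^2\le\int\rho^k|u^k|^2+\|\rho^k-\tilde\rho\|_q\|u^k\|_{2q/(q-1)}^2\le C+C\|u^k\|_2^{2-2/q}\|\nabla u^k\|_2^{2/q}.$$
So $\|u^k\|_2^2\le C(1+\|\nabla u^k\|_2^2)$. Thus $u^k$ and $\nabla d^k$ are bounded in $L^2H^1$, and hence in $L^2L^4$. Consequently
$$d^k_t,\quad S^k,\quad\rho^ku^k\otimes u^k\quad\text{are bounded in }L^1L^2.\tag{13}$$

By (F3) and a diagonal argument, there is a subsequence such that, for all $T$ and $R$,
$$\rho^k\overset{*}{\rightharpoonup}\rho\ \text{ in }L^\infty,\qquad w^k:=u^k-u\rightharpoonup0\ \text{ in }L^2H^1,\qquad d^k\to d\ \text{ in }L^2H^1(B_R)\text{ and a.e.}$$
In particular $\operatorname{div}u=0$, $|d|=1$ and $\nabla d\in L^\infty L^2$. These convergences handle every term in (2) except those containing $\rho^ku^k$ or $\rho^ku^k\otimes u^k$.

### 4.2. The momentum

Suppose that, on every disc $B$, a sequence $f^k$ is bounded in $L^2L^2(B)$ and $f^k_t$ is bounded in $L^1H^{-1}(B)$. By (F3), $f^k$ is precompact in $L^2H^{-1}(B)$. If $\varphi\in C_c^\infty(B\times[0,T])$, then $\varphi w^k\rightharpoonup0$ in $L^2H_0^1(B)$. Therefore, componentwise,
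$$\int_0^T\!\!\int\varphi f^kw^k\to0.\tag{14}$$

This applies to $f^k=\rho^k$, by the continuity equation. Since $\rho^kw^k$ is bounded in $L^2L^2$, we conclude that
$$\rho^kw^k\rightharpoonup0,\qquad\rho^ku^k\rightharpoonup\rho u\qquad\text{in }L^2L^2.\tag{15}$$
By (13), it also applies to $f^k=P(\rho^ku^k)$, because
$$\partial_tP(\rho^ku^k)=P\operatorname{div}\big(\nabla u^k-\rho^ku^k\otimes u^k-S^k\big).$$

### 4.3. The convection term

Fix $0\le\chi\in C_c^\infty(\mathbb R^2)$ with $\chi=1$ on $B_1$, and let $\chi_R(x)=\chi(x/R)$. Integrating over $\mathbb R^2\times(0,T)$,
$$\iint\chi_R\rho^k|w^k|^2=\iint\chi_RP(\rho^ku^k)\cdot w^k-\iint\chi_Ru\cdot\rho^kw^k+\iint\chi_RQ(\rho^ku^k)\cdot w^k .$$
For fixed $R$, the first two terms tend to zero by (14) and (15).

The third term is small for large $R$, uniformly in $k$. Indeed $Qu^k=0$, so (F1) gives
$$Q(\rho^ku^k)=Q\big((\rho^k-\tilde\rho)u^k\big)=\nabla\pi^k,\qquad\|\pi^k\|_q\le C\|\rho^k-\tilde\rho\|_q\|u^k\|_2 .$$
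Since $\operatorname{div}w^k=0$, integration by parts yields
$$
\begin{aligned}
\Big|\iint\chi_R\nabla\pi^k\cdot w^k\Big|&=\Big|\iint\pi^k\,w^k\cdot\nabla\chi_R\Big|\\
&\le\|\pi^k\|_{L^2L^q}\|w^k\|_{L^2L^2}\|\nabla\chi_R\|_{2q/(q-2)}\le CR^{-2/q}.
\end{aligned}
$$
Hence, for every $R\ge R_0$,
$$\limsup_{k\to\infty}\int_0^T\!\!\int_{B_{R_0}}\rho^k|w^k|^2\le CR^{-2/q}.$$
Letting $R\to\infty$ shows that $\rho^k|w^k|^2\to0$ in $L^1(B_{R_0}\times(0,T))$ for every $R_0$. Together with (15), this gives
$$\rho^ku^k\otimes u^k=\rho^kw^k\otimes w^k+\rho^kw^k\otimes u+u\otimes\rho^ku^k\ \rightharpoonup\ \rho u\otimes u$$
weakly in $L^1(B_{R_0}\times(0,T))$.

All terms of (2) now pass to the limit. Finally, take the trace in the last convergence and use $\int\rho^k|u^k|^2\,dx\le C$. This gives $\sqrt\rho\,u\in L^\infty L^2$ and proves Theorem B. ∎
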